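\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Blind Steering of a Complex Adaptive System: A Square-Root Law for Population Engineering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how small a perturbation can steer a crowded Complex Adaptive System. Our setting is the finite time-horizon game in which Smith and Johnson demonstrated `population engineering' by example. We prove that $\sqrt N$ identical non-adaptive agents, up to a logarithmic factor, can hold a population of $N$ agents on an orbit whose output drifts at a rate proportional to $N$. Their strategy is explicit and requires no information about which strategies the population holds. We then prove that $o(\sqrt N)$ agents cannot produce such a change, even under an all-knowing manager. Finally, we identify exactly the horizons at which the system can become immune to small perturbations.
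\end{abstract}

\maketitle

A Complex Adaptive System (CAS) is a population of agents who revise their behavior in the light of outcomes which they themselves have produced. Agents who learn from the same past tend to reach the same conclusions, and so they move in crowds. A minor event can therefore be followed by a response involving a finite fraction of the population.

For the manager of such a system, this sensitivity is also an opportunity. Smith and Johnson \cite{SJ,SJ2} studied a multi-agent game whose future can be computed, as a `Future-Cast', from a Markov Chain built on the population's strategy allocation. They exhibited a small change in that allocation which moves the Future-Cast away from a dangerous region, and they proposed a rule for choosing such changes. Their example leaves the manager with three questions. How many agents are needed in a large system? How much drift can they produce? And can success be guaranteed without knowing the allocation?

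In this paper, we answer these questions for the crowded regime of the game. We first construct a fixed perturbation of roughly $\sqrt N$ agents which sustains a drift of order $N$. We compute this drift exactly and give finite-size bounds on the corridor around it. The perturbation works from a prescribed start of the game, or from any state after a single forcing episode. We then show that the scale $\sqrt N$ is optimal, and that the forcing episode cannot always be avoided. We close with the implications for applications.

The game descends from the El Farol problem \cite{arthur} and the Minority Game \cite{CZ}, which becomes crowded once $N$ exceeds about three times the number of possible histories \cite{CMZ}. In this regime the outcomes following a given history tend to alternate, and the game runs along Eulerian trails of a de Bruijn graph \cite{JHJ,WW}. Hart {\em et al.} \cite{HJJ} introduced the finite horizon and found that the dynamics freezes at special values of it. Pinning control has been analyzed in a networked variant, with the aim of reducing fluctuations \cite{pin}. The closest precedent for our work is due to de Cara and Guinea \cite{dCG}. In simulations with an {\em unlimited} horizon, they found that fixed agents are `overscreened'. Their explanation was that the fixed agents settle the evenly balanced rounds, after which the crowd over-reacts. We use this mechanism. With a finite horizon, however, forgetting also shifts the scores, and the mechanism can fail completely. Our new ingredient is a family of drifting orbits on which forgetting and learning cancel exactly.

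We take the game of Ref.~\cite{SJ} with all agents participating and the resource level at one half. The history $\mu(t)$ consists of the last $m$ outcomes $w=\pm1$, and has $P=2^m$ possible values. Each of $N$ agents holds $k\ge2$ strategies, drawn independently and uniformly from $\{\pm1\}^P$. This allocation is the Quenched Disorder Matrix (QDM). Strategy $R$ has score $R\cdot q(t)$, where
\begin{equation}
q(t)=\sum_{s=\max(0,t-T)}^{t-1}w(s)\,\hat\mu(s).
\label{q}
\end{equation}
Here $T$ is the horizon and $\hat\mu$ is the unit vector for history $\mu$. Each agent plays a highest-scoring strategy, drawing lots to resolve ties. Their actions sum to $D_0(t)$, and the manager's agents add $u(t)$. With $D=D_0+u$, the outcome is $w=-\mathrm{sgn}\,D$, decided by a coin if $D=0$. The output is $S(t)=\sum_{s<t}D(s)$. We write $p=T+1$ throughout.

{\bf Result 1.} {\em Let $m\ge2$ and $T\ge2P-1$. There are a strategy $R^*$ and a history $\rho$, depending only on $m$ and $T$, and a speed $v=v(m,k,T)$, with the following property. Choose a duration $t$, a risk $\epsilon\in(0,1)$, and an integer $n$ with
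\begin{equation}
\sqrt{2N\ln(2t/\epsilon)}\;\le\; n\;\le\;\frac{N}{4\sqrt P}.
\label{n}
\end{equation}
Start the game from $\rho$ with zero scores, and add $n$ agents who always use $R^*$. Then, with probability at least $1-\epsilon$ over the QDM and the lots,
\begin{equation}
|S(s)-vNs|\le 2ns+3Np\quad\text{for all }s\le t.
\label{corridor}
\end{equation}
The speed satisfies $v\ge1/(8P^{3/2})$. For $T\ge(m+8)P$ it satisfies
\begin{equation}
v\ge\frac{1-O(m^{-1/2})}{4\sqrt P},
\label{speed}
\end{equation}
and if also $k=2$ then $v=[1+O(m^{-1/2})]/\sqrt{\pi P}$. Reversing all signs gives speed $-v$. The same conclusions hold from any state of a running game, once the manager has dictated $m+T$ consecutive outcomes.}

The implied constants here are absolute. Dictating an outcome never takes more than $N+1$ agents. Condition (\ref{n}) can be met once $N$ exceeds about $32P\ln(2t/\epsilon)$, so the result reaches to within a logarithmic factor of the edge of the crowded regime.

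The derivation begins with the average response of one agent. Let $f(q)$ be the expectation of the strategy vector which an agent selects at scores $q$. By symmetry, $f_\mu$ is odd in $q_\mu$ and even in the other components, and permuting the components of $q$ permutes those of $f$. The expected best score is $\Phi(q)=f(q)\cdot q$. No other selection rule scores better, so for any $q'$,
\begin{equation}
f(q')\cdot q\le\Phi(q),\qquad [f(q)-f(q')]\cdot(q-q')\ge0 .
\label{mono}
\end{equation}
The second inequality is the sum of two copies of the first.

If $q$ has $j$ entries $\pm1$ and is otherwise zero, symmetry gives $f=c_jq$ with $c_j=\Phi(q)/j$. The best of $k$ scores is at least the best of two, whose mean is half the mean modulus of a sum of $2j$ random signs. Hence
\begin{equation}
c_j\ge 4^{-j}\binom{2j}{j}\ge\frac1{2\sqrt j}.
\label{c}
\end{equation}
If one of these entries is doubled to $\pm2$, the corresponding component of $f$ becomes $\pm\phi_j$, and Eq.~(\ref{mono}) gives $\phi_j\ge c_j$. For $k=2$, put $\xi=(R_1-R_2)/2$. Then $f_\mu=\langle\xi_\mu\,\mathrm{sgn}(\xi\cdot q)\rangle$, which yields
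\begin{equation}
\phi_j=\tfrac12\Pr(-1\le Y\le2)=\frac{2+O(1/j)}{\sqrt{\pi j}},
\label{phi}
\end{equation}
where $Y+j-1$ counts the heads in $2j-2$ fair tosses.

We call a timestep {\em open} if $q_{\mu(t)}(t)=0$, and {\em forced} otherwise. At an open step the population has no mean bias, so a few agents can decide the outcome. At a forced step a crowd forms, and we shall see that it imposes $w=-\mathrm{sgn}\,q_{\mu(t)}$. The manager needs a path which obeys this rule and on which the crowds do not cancel.

Paths live on the de Bruijn graph. Its vertices are the histories, and its $2P$ edges are the words $\mu w$ of length $m+1$, each leading from $\mu$ to the updated history. We define a {\em plan} to be a set of integer edge counts $z(e)\ge0$ with three properties.

(i) The counts sum to $p$, and at each vertex the inflow equals the outflow and is positive.

(ii) Each imbalance $Q_\mu=z(\mu+)-z(\mu-)$ lies in $\{0,\pm1\}$.

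(iii) There is a spanning tree directed toward a root $\rho$, whose exit $\tau_\mu$ from each $\mu\ne\rho$ equals $Q_\mu$ whenever $Q_\mu\neq0$.

Given a plan, set $\sigma_\mu=Q_\mu$ if $Q_\mu\ne0$, and $\sigma_\mu=-\tau_\mu$ otherwise. If $Q_\rho=0$, choose $\sigma_\rho$ freely. The manager's strategy is $R^*=-\sigma$.

Consider the walk from $\rho$ which leaves each vertex alternately by $\sigma_\mu,-\sigma_\mu,\sigma_\mu,\dots$, as in the Eulerian-walker model \cite{PDDK}. The first $z(\mu+)+z(\mu-)$ exits from $\mu$ realize the prescribed counts, and for $\mu\ne\rho$ the last of them is $\tau_\mu$. The last-exit theorem \cite{AEB} states that, in a balanced directed multigraph, a walk from the root uses every edge once and returns, provided that the last exits from the other vertices form a tree directed toward the root. Our walk therefore closes after exactly $p$ steps, with counts $z$. We repeat this closed walk periodically.

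The resulting path has $w=\sigma_\mu$ at every open step and $w=-\mathrm{sgn}\,q_\mu$ at every forced step. For $t\le T$ this follows from the alternation, since nothing has been forgotten and $q_\mu\in\{0,\sigma_\mu\}$. For $t\ge T$, the scoring window and the current step together make up one full period, so
\begin{equation}
q(t)=Q-w(t)\,\hat\mu(t).
\label{lock}
\end{equation}
If $w=Q_\mu$, the step is open and $w=\sigma_\mu$. Otherwise $q_\mu$ equals $-w$ or $-2w$, as required.

Equation (\ref{lock}) also gives the drift. Let $J$ be the number of non-zero entries of $Q$, and let $b_\mu=\min\{z(\mu+),z(\mu-)\}$. Where $Q_\mu=0$, the mean action is $-wc_{J+1}$, and it cancels over a period. Where $Q_\mu\neq0$, it vanishes on the exits $w=Q_\mu$ and equals $Q_\mu\phi_J$ on the remaining $b_\mu$ exits. Its average over a period is therefore exactly
\begin{equation}
v=\frac{\phi_J}{p}\sum_\mu Q_\mu b_\mu .
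\label{v}
\end{equation}

We now show that the real game follows this path. Draw all lots in advance. Let $\tilde D_0(s)$ be the aggregate action evaluated at the {\em planned} scores and history for time $s$, and let $f(s)$ be the corresponding mean action. The path does not depend on the QDM, so $\tilde D_0(s)$ is a sum of $N$ independent signs of mean $f(s)$. Hoeffding's inequality \cite{hoeffding} and Eq.~(\ref{n}) give
\begin{equation}
\Pr\big(|\tilde D_0(s)-Nf(s)|\ge n\big)\le2e^{-n^2/2N}\le\epsilon/t .
\label{H}
\end{equation}
With probability at least $1-\epsilon$, none of these events occurs for $s<t$. At an open step we then have $|\tilde D_0|<n$, and the added agents impose $w=\sigma_\mu$. At a forced step, Eq.~(\ref{c}) gives $N|f|\ge N/(2\sqrt P)\ge2n$. Hence $|\tilde D_0|>n$, and the crowd imposes $w=-\mathrm{sgn}\,q_\mu$. By induction the game stays on the path, with $|D(s)-Nf(s)|\le2n$.

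Since $|v|\le1/2$, we have $|f(s)-v|\le3/2$. These differences cancel over complete periods after time $T$, leaving fewer than $2p$ terms. This proves Eq.~(\ref{corridor}). A running game is placed on the same periodic path by dictating any $m+T$ consecutive outcomes of it, after which the argument is unchanged.

It remains to find plans with $v>0$. Write $p=2P\lambda+\ell$, with $\lambda\ge1$ and $0\le\ell<2P$. A {\em trail} will mean a closed walk with no repeated edge, and a {\em cycle} one with no repeated vertex. For a trail $H$, let $I$ be its number of $+$ edges minus its number of $-$ edges. The counts $z=\lambda+1_H$ are balanced, satisfy (ii), and give $\sum Q_\mu b_\mu=\lambda I$. They also satisfy (iii): choose any root on $H$, take the last exits of $H$, and attach the other vertices by shortest paths to $H$. A trail of odd length has $I\ne0$, and by reversing signs we may assume $I\ge1$.

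The de Bruijn graph has cycles of every length from $1$ to $P$ \cite{lempel}. The same theorem for memory $m+1$ supplies trails of every length up to $2P$. For lengths between $P$ and $2P$, the trail can be made to visit every vertex by the standard joining argument, as follows. Delete a cycle of the complementary length, which leaves a balanced edge set touching every vertex. If this set is disconnected, some absent edge $x\to y$ joins two components. The other edges $x\to y'$ and $x'\to y$ must be present. Exchanging them for $x\to y$ and $x'\to y'$ merges the two components, and we repeat until one remains.

There are now three cases. If $\ell$ is odd, we use a trail of length $\ell$.

If $\ell$ is even and $\ell<P$, we take a cycle of length $\ell+1$ with $I\ge1$. If it visits the vertex $-^m$, we bypass that vertex by the edge $+\,{-^{m-1}}+$, which removes one step and raises $I$ by one. If it does not, we lower $z$ by one on the self-loop at $-^m$. This gives $Q=1$ and $b=\lambda-1$ at that vertex, whose tree exit is necessarily $+$.

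If $\ell$ is even and $\ell\ge P$, we take a trail of length $\ell-1$ with $I\ge1$ which passes through $+^m$. For $\ell>P$ a spanning trail will do. For $\ell=P$ any cycle with $I\ge1$ will do, since a cycle missing only $+^m$ has $I=-1$. We put the root at $+^m$ and raise $z$ by one on its self-loop. The imbalance there changes from $-1$ or $0$ to $0$ or $1$, and $\sum Q_\mu b_\mu$ increases.

In every case we obtain a plan with $\sum Q_\mu b_\mu\ge\lambda$. Since $p\le4P\lambda$ and $\phi_J\ge1/(2\sqrt P)$, Eq.~(\ref{v}) gives $v\ge1/(8P^{3/2})$.

Longer horizons allow almost every history to contribute. We may assume $m\ge9$, since smaller $m$ is absorbed by the error terms in Result 1. Let $|e|$ be the number of $+$ signs in a word $e$. The rotations of an edge word form a cycle of at most $m+1$ edges, called a necklace, so any count which is constant on necklaces is balanced. We add necklaces in order of weight and then correct the length with a short trail, an idea familiar from cut-down de Bruijn sequences \cite{cut}.

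List the necklaces by increasing $|e|$, let $B$ be an initial part of the list, and define
\begin{equation}
F(e)=\min\{\,|e|+a+1_B(e),\;m-3\,\},\quad a\in\{0,1\}.
\end{equation}
Since $\mu+\in B$ implies $\mu-\in B$, the difference $F(\mu+)-F(\mu-)$ is always $0$ or $1$. It is $0$ if $\mu$ has at most three minus signs. It is $1$ unless $|\mu|\ge m-5$ or $|\mu|\in\{i-1,i\}$, where $i$ is the weight at which the list is cut. These exceptions comprise $O(P/\sqrt m)$ vertices.

Let $B$ grow through the whole list, first with $a=0$ and then with $a=1$. The total $\sum F$ rises in steps of at most $m+1$. Its overall rise is
\[
\#\{e:|e|\le m-4\}+\#\{e:|e|\le m-5\}\ge2P,
\]
because the second term equals $\#\{e:|e|\ge6\}$ and $m-4\ge5$.

To fill the gaps we use the cyclic words
\[
+^m{-}{-}\qquad\text{and}\qquad {+^m}{-}{-}{+^d}{-}\quad(0\le d<m).
\]
Their lengths are the $m+1$ consecutive integers from $m+2$ to $2m+2$. Each word describes a trail $X$ through $+^m$ \cite{note}. We can therefore choose $a$, $B$, $X$ and an integer $\lambda$ so that
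\begin{equation}
z=\lambda+F+1_X
\end{equation}
sums to $p$. Since $\sum F\le(m+5)P$ and $2m+2\le P$, the assumption $T\ge(m+8)P$ ensures $\lambda\ge1$.

Every vertex of $X$ has at most three minus signs, so $F$ contributes no imbalance there and (ii) holds. For (iii), put the root at $+^m$, use the last exits of $X$ on its own vertices, and use the $+$ exit everywhere else. Successive $+$ exits always reach $X$, so this is a tree. Thus $z$ is a plan, with $Q_\mu=1$ at all but $O(P/\sqrt m)$ vertices. Each vertex is visited at most $2\lambda+2m\le3p/P$ times per period, so the exceptional vertices receive $O(p/\sqrt m)$ visits. At every other vertex, $2b_\mu+1$ is the number of visits. As $P\le p/m$, we find
\begin{equation}
v=\tfrac12\phi_J\,[1-O(m^{-1/2})],\quad J=P\,[1-O(m^{-1/2})].
\end{equation}
Equations (\ref{c}) and (\ref{phi}) now complete the proof of Result 1.

As an illustration, take $m=k=2$, $T=19$ and $z(e)=1+|e|$. Every $Q_\mu$ equals $1$, and $\phi_4=7/16$, so $v=7/40$. The added agents simply play $-1$ at every step. For $N=10^6$, Eq.~(\ref{corridor}) shows that $5100$ of them bring $S(10^4)$ to within $10\%$ of $+1.75\times10^9$, with probability at least $0.95$. The output moves {\em against} their push, and more than thirty times as fast. This reversal occurs at each history with $Q_\mu\ne0$ in every plan. Judging a perturbation by the drift it would generate on its own, as suggested in Ref.~\cite{SJ}, gives the wrong sign for these orbits.

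Could a better-informed manager succeed with far fewer agents? The next result shows that one agent is worth at most of order $\sqrt N$ units of drift.

{\bf Result 2.} {\em Fix $m,k,T$ and $\eta>0$. There are constants $C,c>0$ such that, for large $N$, the QDM has the following property with probability at least $1-\eta$. From any state, any manager who chooses $|u(s)|\le n$, knowing the QDM and the entire past, obtains
\begin{equation}
\big|\langle S(t)\rangle-\langle S(t)\rangle_{u=0}\big|\le C\,(n\sqrt N\,t+N)
\label{gain}
\end{equation}
for all $n\ge1$ and $t\le e^{cN}$. The averages are over the lots and coins.}

Call an agent {\em undecided} at $\mu$ if its strategies agree on all other histories but not on $\mu$. This has positive probability. Suppose that $q_\mu\ne0$, and let $q'$ be $q$ with that component set to zero. Averaging over the strategies' entries at $\mu$ gives $\Phi(q)\ge\Phi(q')$ by convexity, and undecided agents make the inequality strict. Equation (\ref{mono}) then gives $q_\mu f_\mu(q)\ge\Phi(q)-\Phi(q')>0$. So a crowd forms at {\em every} forced step.

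The game has finitely many states $\Gamma$, specified by the scoring window and the history. Let $Nr(\Gamma)$ be the mean of $D_0$ in state $\Gamma$ for the given QDM. By Chebyshev's inequality, with probability at least $1-\eta$, all these means are within $O(\sqrt N)$ of $Nf_\mu(q)$, and a fixed positive fraction of agents is undecided at each $\mu$. Fix such a QDM. We may assume that $\beta=n/\sqrt N$ is below a small constant, since otherwise Eq.~(\ref{gain}) is trivial.

At a forced step the crowd then prevails, except with exponentially small probability. For small $c$, treating these steps as certain changes $\langle S(t)\rangle$ by $O(N)$. At an open step, $D_0$ is a sum of independent signs, with mean $O(\sqrt N)$ and variance of order $N$. The Berry--Esseen theorem shows that both outcomes have probability bounded away from zero, and that the manager changes these probabilities by $O(\beta)$.

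Let $\mathbf T$ be the unmanaged transition matrix, acting on functions of $\Gamma$, and let $\mathbf T^\infty$ be the time average of its powers. Put $g=\mathbf T^\infty r$ and $\psi=(1-\mathbf T+\mathbf T^\infty)^{-1}(r-g)$. Then \cite{puterman}
\begin{equation}
g=\mathbf Tg,\qquad r=g+\psi-\mathbf T\psi,
\end{equation}
and $g$ is constant on each closed class of states. Both functions are bounded uniformly in $N$. Indeed, for a fixed pattern of zeros they depend continuously on $r$ and on the entries of $\mathbf T$, which range over a compact set.

Summing the second identity along the managed game gives
\[
\sum_{s<t}\langle r(\Gamma_s)\rangle=\sum_{s<t}\langle g(\Gamma_s)\rangle+O(1+\beta t).
\]
The expected change in $g$ is $O(\beta)$ per step in transient states and zero in closed classes. The expected time spent in transient states is bounded, because the allowed transitions are unchanged and keep probabilities bounded away from zero. Hence $\langle g(\Gamma_s)\rangle=g(\Gamma_0)+O(\beta)$, and
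\[
\langle S(t)\rangle=Ng(\Gamma_0)\,t+O(N+N\beta t).
\]
The same formula holds without a manager, which proves Result 2.

The two results match. For $n\ll\sqrt N$, all managers starting from a given state obtain the same drift, up to $o(N)$. For $\sqrt N\ll n\ll N$, a manager starting from $\rho$ can obtain $vN$. By varying $u$ in time, he can instead follow any repeated Eulerian trail. The exits on such a trail alternate at every vertex, so the forced steps are obeyed and the argument of Eq.~(\ref{H}) applies. An Eulerian trail and its mirror image have opposite drifts, so one of these is at most zero. Over any fixed long duration, the range of attainable drifts therefore grows from $o(N)$ to order $N$ as $n$ passes the scale $\sqrt N$.

Small perturbations act only through open steps, so a manager must know whether such steps can disappear for good.

{\bf Result 3.} {\em Suppose that forced steps obey $w=-\mathrm{sgn}\,q_\mu$. A state from which all future steps are forced exists if and only if $2P$ divides $T+1$.}

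The `if' part is the freezing found in Ref.~\cite{HJJ}. On a repeated Eulerian trail, Eq.~(\ref{lock}) holds with $Q=0$. Every step then carries a crowd of mean size $c_1N\ge N/2$, and the mean drift is zero. By Hoeffding's inequality, even $N/4$ added agents are exponentially unlikely to alter an outcome. A manager who finds the game in this state must use a macroscopic intervention.

For the converse, a path with only forced steps is deterministic and hence eventually periodic. We work on its periodic part. Let $y_\mu(t)$ be the running total of outcomes following $\mu$, so that $q_\mu(t)=y_\mu(t)-y_\mu(t-T)$. Each step moves $y_\mu$ one unit toward an earlier value, so $y_\mu$ stays bounded. Over any period, the two exits from each vertex are therefore used equally often. The edge counts are then proportional to the stationary flow of the unbiased random walk on the graph, which is uniform. Thus every edge is used, and every period is a multiple of $2P$. It remains to show that $p$ is a period.

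Adding the newest term to Eq.~(\ref{q}) always lowers $\sum_\mu|q_\mu|$ by one. By periodicity, dropping the oldest term must always raise it by one. Consequently, for every $s$,
\begin{equation}
\mathrm{sgn}\,q_{\mu(s)}(s+p)=-w(s).
\label{tail}
\end{equation}
If $\mu(s+p)=\mu(s)$ at any time, the forcing rule gives $w(s+p)=w(s)$, and the agreement continues forever.

Now choose $s$ with $\mu(s)=\mu(s+1)=+^m$, $w(s)=1$ and $w(s+1)=-1$. Such a time exists because the self-loop at $+^m$ is used. By Eq.~(\ref{tail}), the $+^m$ component of $q$ is negative at time $s+p$ and positive at time $s+p+1$. Forgetting accounts for only one unit of this rise. The other must come from the current step, so $\mu(s+p)=+^m=\mu(s)$. Hence $p$ is a period, which proves Result 3.

Finally, we return to the applications envisaged in Ref.~\cite{SJ}, such as an array of autonomous wing flaps or a market watched by a regulator. To the extent that this game describes them, the fraction of agents which must be controlled falls roughly as $N^{-1/2}$. No survey of the population is needed, and no Markov Chain with $2^{m+T}$ states has to be solved. The manager does need to know the memory and the horizon, and may have to push in the direction opposite to the desired motion. Our proofs assume a random QDM, full participation and a balanced resource level, and Result 1 does not cover $m=1$ or $T<2P-1$. It also remains open whether, away from the frozen horizons, a manager arriving at an arbitrary time can obtain a macroscopic drift without the forcing episode.

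\begin{thebibliography}{99}
\bibitem{note} We need the cyclic subwords of length $m+1$ to be distinct. None of them has minus signs on both sides of the run $+^m$. For $+^m{-}{-}$ they are $+^m-$, $-+^m$, and the words with ${-}{-}$ in each possible position. For ${+^m}{-}{-}{+^d}{-}$, a subword with one minus sign is either $+^m-$ (the first sign) or ${+^i}{-}{+^{m-i}}$ with $i\le d<m$ (the third). A subword with two contains either the first pair, which is adjacent, or the second pair, in which case it is ${-}{+^d}{-}{+^{m-1-d}}$. For $d=0$ the only subword of the former kind is $+^{m-1}{-}{-}$, so the two kinds always differ. A subword with three is located by its first minus sign.
\end{thebibliography}

\end{document}
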